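\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CF}{\mathcal{F}}
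\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Isotropic Stabilizers and Fourier Coefficients]{On Isotropic Stabilizers and Maximal Fourier Coefficients of Automorphic Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible automorphic representation of $\Sp_{2n}(\BA)$, cuspidal or not, and let $\ul p$ be a maximal partition that supports a nonzero Fourier coefficient of $\pi$. We prove that the factor of the stabilizer belonging to a part $i$ is anisotropic as soon as the $i$-th power of a nilpotent element of type $\ul p$ has smaller rank than is predicted by a single local component of $\pi$. In the discrete spectrum, it follows that $\ul p$ agrees with the Barbasch--Vogan dual of the Arthur parameter at every odd part and at every isotropic even part. At the archimedean places we prove the corresponding theorem for all reductive groups and their finite covers. Over totally imaginary fields we deduce lower bounds for $\ul p$, which determine $\ul p$ for all members of many Arthur packets.
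\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with ring of adeles $\BA$. The study of the set $\fn^m(\pi)$ of maximal partitions that support a nonzero Fourier coefficient of an automorphic representation $\pi$ of $\Sp_{2n}(\BA)$ goes back to Ginzburg, Rallis and Soudry (\cite{GRS03}) and to the conjectures of Ginzburg (\cite{G06}). Jiang and Liu (\cite{JL15}) gave a complete proof that these partitions are special. They also proved that the stabilizers of the corresponding characters are $F$-anisotropic, provided that $\pi$ is cuspidal and $\fn^m(\pi)$ has only one element. Jiang, Liu and Savin (\cite{JLS16}) extended the first result to other classical groups and to most orbits of the exceptional groups. Gomez, Gourevitch and Sahi (\cite{GGS21}) proved the second for cuspidal representations of all reductive groups, with no uniqueness assumption, by showing that an isotropic stabilizer forces a nonzero constant term.

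In this paper we remove the remaining assumption, cuspidality. Isotropic stabilizers then do occur, and we show that they are controlled by each single local component of $\pi$. In general, a local component bounds the global Fourier coefficients only from above (see \cite{Ma87} and \cite{JL21}), and the bound can be far from sharp, as it is for holomorphic Siegel cusp forms. Our result is that the global partition can fall short of the local one only at the anisotropic factors of the stabilizer. The closest earlier statement of this kind known to us is the local--global principle for the rank of singular automorphic forms, due to Howe (\cite{H81}) and developed by Li (\cite{Li97}). It corresponds to the part $1$ of the partitions $[2^r1^{2n-2r}]$.

In Section 2 we attach a partition $\ul q_v$ to each local component $\pi_v$. It comes from the annihilator if $v$ is archimedean, and from the Langlands parameter of the Aubert dual if $v$ is finite. Write $r_i(\ul p)$ for the rank of the $i$-th power of a nilpotent matrix of type $\ul p$. Section 3 contains the local arguments. There we prove, for every reductive group, that a split torus in the stabilizer of a maximal Fourier coefficient acts trivially on a component of the transversal slice in the archimedean annihilator variety (Theorem \ref{arch}). In Section 4 we prove the main result (Theorem \ref{main}): for any irreducible automorphic representation $\pi$ of $\Sp_{2n}(\BA)$ and any $\ul p\in\fn^m(\pi)$, \emph{if $i$ is a part of $\ul p$ and $r_i(\ul p)<r_i(\ul q_v)$ at one place $v$, then $i$ is even and the corresponding factor of the stabilizer is $F$-anisotropic}. In Section 5 we deduce that in the discrete spectrum, at each odd or isotropic part $i$, the number $r_i(\ul p)$ is determined by the Arthur parameter (Theorem \ref{disc}). This condition is strictly stronger than being special. We then extend the bound of \cite[Theorem 5.3]{JL15} for totally imaginary fields beyond the cuspidal spectrum. This gives a lower bound for $\ul p$ in terms of $\ul q_v$, with an error that depends only on the largest part of $\ul q_v$ (Theorem \ref{imag}).

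We use the exchange of roots of Ginzburg, Rallis and Soudry in the form developed in \cite{GGS17}, \cite{GGS21} and \cite{GGKPS22}. The growth estimate in Section 3.2 adapts the proof of Gabber's inequality (see \cite[Chapter 9]{KL00}). The compact subgroups in Section 3.3 are those of M{\oe}glin and Waldspurger (\cite{MW87}), and the use of exponents there is in the spirit of M{\oe}glin's theorem on tempered representations (\cite{M96}).

\section{Fourier Coefficients and Local Partitions}

Let $G$ be a connected reductive group over $F$, with Lie algebra $\fg$ and a nondegenerate invariant form $\langle\,,\rangle$ on $\fg$. Fix a nontrivial character $\psi$ of $F\bs\BA$. By an irreducible automorphic representation we mean an irreducible \emph{submodule} $\pi$ of the space of automorphic forms on $G(\BA)$. We write $\Pi$ for the span of its right translates under $G(\BA)$.

Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\fg$, and let $\fg_j$ be the $j$-eigenspace of $\ad(h)$. Let $\fn$ be the Lie algebra of a unipotent subgroup $N$, with $\langle f,[\fn,\fn]\rangle=0$. We put $\psi_f(\exp z)=\psi(\langle f,z\rangle)$ and
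$$
\ell_{\fn}(\varphi)=\int_{N(F)\bs N(\BA)}\varphi(u)\psi_f(u)^{-1}du,\qquad \varphi\in\Pi .
$$
We say that $f$ \emph{supports} $\pi$ if $\ell_{\fg_{\geq2}}\neq0$. We say that $f$ is \emph{maximal for} $\pi$ if, in addition, no nilpotent element of $\fg$ whose geometric orbit is strictly larger in the closure order supports $\pi$.

Let $\lambda$ be a cocharacter of $G$ over $F$ that centralizes the triple, and put $Z=d\lambda(1)$. Let $\fg(j,w)$ be the subspace of $\fg_j$ of $\lambda$-weight $w$. The sums of these spaces over $w=0$ and over $\pm w>0$ are denoted by $\fl$ and $\fu^\pm$. They define opposite parabolic subgroups $P^\pm=LU^\pm$. Writing centralizers as superscripts, we put
\begin{equation}\label{kappa}
\kappa=\tr\bigl(\ad(Z)\,|\,(\fu^+)^f\bigr).
\end{equation}

For an embedding $\iota:F\to\BC$, the Lie algebra $\fg_\iota=\fg\otimes_\iota\BC$ acts on $\pi$. The annihilator of $\pi$ in its enveloping algebra is primitive. Hence its associated variety is the closure of one nilpotent orbit (\cite{Jo85}), which we denote by $\CO_\iota\subset\fg_\iota$.

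For the rest of this section let $G=\Sp_{2n}$. The set $\fn^m(\pi)$ consists of the Jordan types of the elements that are maximal for $\pi$. For a partition $\ul p=[p_1p_2\cdots]$ of $2n$, let $m_i(\ul p)$ be the multiplicity of $i$, and put
$$
r_i(\ul p)=\sum_j\max(p_j-i,0),\qquad c_i(\ul p)=\sum_j\min(p_j,i)=2n-r_i(\ul p).
$$
Thus $c_i(\ul p)$ is the $i$-th partial sum of the transposed partition. We have $\ul p\leq\ul q$ if and only if $r_i(\ul p)\leq r_i(\ul q)$ for all $i$, and
\begin{equation}\label{second}
r_{i-1}(\ul p)-2r_i(\ul p)+r_{i+1}(\ul p)=m_i(\ul p).
\end{equation}
We put $\epsilon_i=1$ for odd $i$ and $\epsilon_i=0$ for even $i$.

If $f$ has type $\ul p$, the centralizer of the triple is the stabilizer considered in \cite{JL15}. It is a product $\prod_iH_i$. Here $H_i=\Sp_{m_i}$ for odd $i$, and $H_i$ is the orthogonal group of a quadratic form of dimension $m_i$ for even $i$. We call a part $i$ \emph{isotropic} (for $f$) if $H_i$ is $F$-isotropic. In particular, all odd parts are isotropic.

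For an isotropic part $i$, the symplectic space decomposes under the triple as $V^+\oplus V'\oplus V^-$. Here $V^\pm$ are irreducible of dimension $i$, totally isotropic, dual to each other and orthogonal to $V'$. The \emph{cocharacter attached to $i$} is the $\lambda$ with weights $1,0,-1$ on these summands. Then $L=\GL_i\times\Sp_{2n-2i}$, and the $\mathfrak{gl}_i$-component of $f$ is regular. The space $\fu^+$ is the sum of $V^+\otimes V'$, of weight $1$, and $\mathrm{Sym}^2V^+$, of weight $2$. Let $\xi\in\fl_\iota$ be nilpotent, of type $\ul q$ in $\fg_\iota$, with regular $\mathfrak{gl}_i$-component. By the Clebsch--Gordan formula, its centralizers in these two summands have dimensions $c_i(\ul q)-2i$ and $\lceil i/2\rceil$. Hence
\begin{equation}\label{cg}
\dim(\fu^+_\iota)^\xi=c_i(\ul q)-2i+\lceil i/2\rceil,\qquad \kappa=c_i(\ul p)-i+\epsilon_i .
\end{equation}

Let $\ul b=[b_1b_2\cdots]$ be an orthogonal partition of $2n+1$, with parts in non-increasing order, and put $B_i(\ul b)=b_1+\cdots+b_i$. Its Barbasch--Vogan dual $\eta(\ul b)$ is obtained by lowering the last part by one, taking the symplectic collapse, and transposing (see \cite{JL21}). It is a special symplectic partition of $2n$.

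\begin{lem}\label{part}
If $\ul p$ is a symplectic partition of $2n$ and $c_i(\ul p)+\epsilon_i\leq B_i(\ul b)$, then $r_i(\ul p)\geq r_i(\eta(\ul b))$.
\end{lem}

\begin{proof}
A step of the collapse (\cite[Section 6.3]{CM93}) takes the largest odd part $a$ of odd multiplicity, and moves one box from its last occurrence to the first later part smaller than $a-1$. The partial sums that change are all odd, and each drops by one. Therefore $c_i(\eta(\ul b))\geq2\lfloor B_i(\ul b)/2\rfloor$. On the other hand, $c_i(\ul p)\leq2\lfloor B_i(\ul b)/2\rfloor$. For odd $i$ this is clear, and for even $i$ it holds because $c_i(\ul p)$ is even.
\end{proof}

We now define the local partitions $\ul q_v$ of $\pi$. If $v$ is archimedean, choose an embedding $\iota$ that induces $v$, and let $\ul q_v$ be the type of $\CO_\iota$. If $v$ is finite, let $\hat\pi_v$ be the Aubert dual of $\pi_v$ (\cite{Au95}). Let $\ul b_v$ be the partition of $2n+1$ given by the restriction to $\SL_2(\BC)$ of the Langlands parameter of $\hat\pi_v$ (\cite{Ar13}), and put $\ul q_v=\eta(\ul b_v)$. This is the partition that is conjectured in \cite{CK24} and \cite{HLLS24} to bound the wave front set of $\pi_v$ from above.

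\begin{exmp}
At any place, $\ul q_v=[2n]$ if $\pi_v$ is an irreducible principal series, and $\ul q_v=[1^{2n}]$ if $\pi_v$ is trivial.
\end{exmp}

\section{Local Properties of Maximal Fourier Coefficients}

Throughout this section $f$ is maximal for $\pi$, and $\lambda$ centralizes $(e,h,f)$. In Sections 3.1 and 3.2 the group $G$ is arbitrary. There $G(\BA)$ may also be replaced, with no change in the proofs, by a finite central extension that splits over $G(F)$.

\subsection{A Chain of Fourier Coefficients}
The alternating form $\langle f,[x,y]\rangle$ on $\fg$ has radical $\fg^f$. It is nondegenerate on the complement $[e,\fg]$, and it pairs $\fg(j,-w)$ with $\fg(2-j,w)$. Fix a Lagrangian subspace $\fk$ of $\fg(1,0)$. For rational $t$ put
$$
\fn_t=\fk\oplus\bigoplus_{j+tw>1}\fg(j,w).
$$
Let $\ell^\pm=\ell_{\fn_t}$ for $\pm t\gg0$. This is a Fourier coefficient on $L$ of the constant term along $P^\pm$. Let $\fm=\fn_t$ for small $t>0$, and let $\ell=\ell_\fm$. The algebra $\fm$ is the sum of $\fg_{\geq2}$ and a Lagrangian subspace of $\fg_1$. Fourier expansion along this subspace writes $\ell_{\fg_{\geq2}}$ as a sum of translates of $\ell$. Hence $\ell\neq0$.

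\begin{lem}\label{chain}
There is a sequence of nonzero functionals $\ell_0=\ell^-,\ell_1,\ldots,\ell_s=\ell^+$ that contains $\ell$ and has the following properties. For $1\leq k\leq s$ we have $\ell_{k-1}=\ell_{\fc+Fx}$ and $\ell_k=\ell_{\fc+Fy}$, for a subalgebra $\fc$ and elements $x=x_k$, $y=y_k$ such that:
\begin{enumerate}
\item $x$ and $y$ normalize $\fc$, $[x,y]\in\fc$, and $\langle f,[x,y]\rangle=1$;
\item $x\in\fg(j,-w_k)\cap[e,\fg]$ and $y\in\fg(2-j,w_k)\cap[e,\fg]$ for some $j$ and some $w_k>0$;
\item $y_1,\ldots,y_s$ is a basis of $[e,\fu^+]$.
\end{enumerate}
Moreover, with absolutely convergent integrals,
\begin{equation}\label{exch}
\ell_k(\varphi)=\int_\BA\ell_{k-1}(\exp(ay)\varphi)\,da,\qquad
\ell_{k-1}(\varphi)=\int_\BA\ell_k(\exp(ax)\varphi)\,da .
\end{equation}
\end{lem}

\begin{proof}
The algebra $\fn_t$ jumps at finitely many values of $t$. Fix such a value, and let $\fs^\pm$ be the sum of the $\fg(j,w)$ with $j+tw=1$ and $\pm w>0$. For small $\varepsilon>0$ we have $\fn_{t\pm\varepsilon}=\fn_t\oplus\fs^\pm$. Put $\fa=(\fs^+\oplus\fs^-)\cap\fg^f$. Since $\fg^f\subset\fg_{\leq0}$, the space $\fa$ lies in $\fs^+$ if $t>0$, lies in $\fs^-$ if $t<0$, and is zero if $t=0$. We claim that
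\begin{equation}\label{inv}
\ell_{\fn_{t'}}=\ell_{\fn_{t'}+\fa}\qquad\text{for }t'=t\pm\varepsilon .
\end{equation}
This is trivial unless $t'$ lies between $0$ and $t$. In that case we apply \cite[Theorem B]{GGKPS22} to $H=h+t'Z$ and $S=h+tZ$. Its vanishing hypothesis holds because $f$ is maximal, and because the vanishing of the neutral coefficient of a nilpotent element implies that of all its degenerate coefficients (\cite[Theorem C]{GGS17}). For this pair the groups called $V$ and $\Omega$ in that theorem are trivial. The theorem then states that the $\psi_f$-periods of any $\varphi\in\Pi$ over $\fg^H_{>1}$ and over $\fg^H_{>1}+\fa$ are equal, where $\fg^H_{>1}=\bigoplus_{j+t'w>1}\fg(j,w)$. Integrating over $\fk$ gives \eqref{inv}.

Choose dual bases of $\fs^-\cap[e,\fg]$ and $\fs^+\cap[e,\fg]$ consisting of bihomogeneous vectors. We pass from $\fn_{t-\varepsilon}+\fa$ to $\fn_{t+\varepsilon}+\fa$ by replacing each vector $x$ of the first basis with its dual $y$, one at a time. Doing this at all the jumps gives a sequence with properties (1)--(3).

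For $a,a'\in\BA$, the commutator of $\exp(ax)$ and $\exp(a'y)$ lies in $\exp\fc(\BA)$, and $\psi_f$ takes the value $\psi(aa')$ on it. So Fourier expansion along $x$ gives
$$
\ell_\fc(\varphi)=\sum_{a\in F}\ell_{k-1}(\exp(ay)\varphi).
$$
As $\varphi$ is smooth, the series converges absolutely, and uniformly for translates of $\varphi$ by a compact set. Integrating along $y$ over $F\bs\BA$ gives the first formula in \eqref{exch}. The second follows by symmetry. Since $\ell\neq0$, all the $\ell_k$ are nonzero.
\end{proof}

\subsection{Archimedean Places}
Fix $\iota:F\to\BC$. In this subsection all Lie algebras and orbits are complexified through $\iota$, and we drop the subscript on Lie algebras. Let $\CO$ be the orbit of $f$, and let $\CS=f+\fg^e$ be the Slodowy slice.

\begin{thm}\label{arch}
There is an element $\xi\in\CO_\iota\cap\fl$ such that $f\in\ol{L\xi}$ and $\dim(\fu^+)^\xi=\dim(\fu^+)^f$. In particular,
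$$
\dim\CO_\iota-\dim\CO=\dim L\xi-\dim Lf,
$$
and $\lambda$ acts trivially on an irreducible component of $\ol{\CO_\iota}\cap\CS$.
\end{thm}

\begin{proof}
The enveloping algebra $\CU$ of $\fg$ acts on functionals on $\Pi$ by $u\ell'=\ell'\circ\check u$, where $u\mapsto\check u$ is the antipode. Let $I$ be the kernel of this action. Its associated variety is $\ol{\CO_\iota}$. We first observe that
\begin{equation}\label{faith}
\text{every two-sided ideal }I'\text{ with }I'\ell=0\text{ is contained in }I.
\end{equation}
Indeed, $\check I'$ is stable under $\Ad\,G(\BC)$, so $\check I'\pi$ is a submodule of $\pi$. If it is nonzero, then $\check I'\Pi=\Pi$, and so $\ell=0$.

There is a nonzero multiple $\chi$ of $\langle f,\cdot\rangle$ such that each $\ell_\fn$ is killed by $\fn_\chi=\{z-\chi(z):z\in\fn\}$. We identify $\fg^*$ with $\fg$ by the same multiple of the form. The Kazhdan filtration $\CF_a\CU$ gives degree $2-j$ to $\fg_j$, and $[\CF_a\CU,\CF_b\CU]\subset\CF_{a+b-2}\CU$. For $u\in\CF_a\CU$, let $\sigma_a(u)\in\BC[\CS]$ be the restriction to $\CS$ of its symbol of degree $a$.

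\smallskip
\emph{Step 1: for $z\in\fg(j,w)$ with $w\neq0$, there is $u_z\in\CF_{2-j}\CU$ of $\lambda$-weight $w$ such that $u_z\ell=0$ and $\sigma_{2-j}(u_z)=z|_\CS$.}

The element $z$ itself kills $\ell^+$ or $\ell^-$. We carry this relation along the chain. Suppose that $u\in\CF_a\CU$ has weight $w$ and kills $\ell_{k-1}=\ell_{\fc+Fx}$. Put $x'=x/\chi([y,x])$ and
$$
u'=\sum_{m\geq0}\frac{(-1)^m}{m!}\,\ad(y)^m(u)\,x'^{\,m}.
$$
The sum is finite. The degrees of $x$ and $y$ add up to $2$ and their weights add up to $0$, so $u'$ lies in $\CF_a\CU$ and has weight $w$. Since $x\in[e,\fg]$ and $\chi(x)=0$, the function $x$ vanishes on $\CS$. Hence $\sigma_a(u')=\sigma_a(u)$. Since $x$ kills $\ell_{k-1}$, so does $u'$.

The operator $D=\ad(y)$ and the right multiplication $X$ by $x'$ both descend to $\CU/\CU\fc_\chi$, where $DX-XD=1$. It follows that $D\sum_m(-1)^mX^mD^m/m!=0$, that is, $\ad(y)u'\in\CU\fc_\chi$. Thus every conjugate of $u'$ by $\exp(\BC y)$ is congruent to $u'$ modulo $\CU\fc_\chi$, and kills $\ell_{k-1}$. By \eqref{exch}, $u'$ kills $\ell_k$. The same argument, with $x$ and $y$ interchanged, passes from $\ell_k$ to $\ell_{k-1}$. This proves Step 1.

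\smallskip
\emph{Step 2: a two-sided ideal in the $W$-algebra.}

Put $\CQ=\CU/\CU\fm_\chi$ and $\CW=\CQ^{\ad\,\fm}$, so that $\CQ$ is a $(\CU,\CW)$-bimodule. We use three results of \cite{GG02}. The action map $\exp(\fm)\times\CS\to f+\fm^\perp$ is an isomorphism. The symbols $\sigma_a$ give an isomorphism $\gr\CW\cong\BC[\CS]$. Finally, by Skryabin's theorem, a $\CU$-module on which $\fm_\chi$ is locally nilpotent is generated by the vectors killed by $\fm_\chi$.

By the first two results, $\gr\CQ$ is a polynomial ring over $\gr\CW$ in $d=\dim\fm=\frac12\dim\CO$ variables of positive degree. Lifting the monomials gives a basis $\{\beta_\alpha\}$ of the right $\CW$-module $\CQ$ such that
\begin{equation}\label{free}
\CF_a\CQ=\bigoplus_\alpha\beta_\alpha\,\CF_{a-\deg\beta_\alpha}\CW,\qquad \#\{\alpha:\deg\beta_\alpha\leq a\}=O(a^d).
\end{equation}
For a left ideal $J\supset\CU\fm_\chi$, put $J^\flat=\CW\cap(J/\CU\fm_\chi)$. By the third result, $J/\CU\fm_\chi=\bigoplus_\alpha\beta_\alpha J^\flat$. With \eqref{free}, this gives
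\begin{equation}\label{symb}
\sigma_a(J\cap\CF_a\CU)\subset\gr J^\flat .
\end{equation}

Apply \eqref{symb} to the left ideal $J$ spanned by the $\lambda$-weight vectors that kill $\ell$. By Step 1, $\gr(\CW/J^\flat)$ is a quotient of $\BC[\CS\cap\fl]$, on which $\lambda$ acts trivially. Hence $\lambda$ acts trivially on $\CW/J^\flat$. In other words, every weight space $\CW(w)$ with $w\neq0$ kills $\ell$. The left ideal $\sum_{w\neq0}\CW\,\CW(w)$ is two-sided, because $\CW(w)\CW(0)\subset\CW(w)$. Therefore
$$
\CJ=(I+\CU\fm_\chi)^\flat+\sum_{w\neq0}\CW\,\CW(w)
$$
is a two-sided ideal of $\CW$ that kills $\ell$.

Since $I$ is stable under $\ad(h)$, its graded ideals for the Kazhdan filtration and the standard filtration coincide. So by \eqref{symb}, the zero set of $\gr\CJ$ lies in $\ol{\CO_\iota}\cap\CS\cap\fl$. This variety is nonempty because $\CJ\neq\CW$. Let $\delta$ be its dimension. By \eqref{free}, the bimodule $\ol\CQ=\CQ/\CQ\CJ$ satisfies $\dim\CF_a\ol\CQ=O(a^{d+\delta})$.

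\smallskip
\emph{Step 3: $\dim\CO_\iota\leq\dim\CO+\delta$.}

Let $\CU_m$ be the standard filtration. There is an integer $c$ such that, for all $m\geq1$,
$$
\CU_m\subset\CF_{cm}\CU,\qquad \ad(\CU)u=\ad(\CU_{cm})u\quad\text{for }u\in\CU_m .
$$
For the second property, apply the Poincar\'e--Birkhoff--Witt theorem to a basis of $[\fg,\fg]$ made of nilpotent elements $z$. If $\ad(z)^b=0$ on $\fg$, then $\ad(z)^{bm}=0$ on $\CU_m$.

Consider the linear map
$$
\CU_m\longrightarrow\prod_{\deg\beta_\alpha\leq c^2m}\CF_{(c^2+c)m}\ol\CQ,\qquad u\mapsto(u\beta_\alpha)_\alpha .
$$
Its target has dimension $O(m^{2d+\delta})$. Let $u$ lie in its kernel. Since $u$ commutes with the right action of $\CW$, it kills $\CF_{c^2m}\ol\CQ$, which contains $\CU_{cm}\cdot1$. Hence $\ad(\CU_{cm})u\subset\CU u\,\CU_{cm}$ kills $1\in\ol\CQ$. So does the two-sided ideal $\CU u\,\CU=\CU\cdot\ad(\CU)u$. This ideal therefore kills $\ell$, and $u\in I$ by \eqref{faith}. Thus $\dim\CU_m/(\CU_m\cap I)=O(m^{2d+\delta})$, which proves Step 3.

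\smallskip
To finish, note that $\CS\cap\fl$ is the Slodowy slice at $f$ in $\fl$. By transversality, there is $\xi\in\ol{\CO_\iota}\cap\CS\cap\fl$ with $\delta=\dim L\xi-\dim Lf$, and we have $f\in\ol{L\xi}$. By semicontinuity, $\dim[\xi,\fu^+]\geq\dim[f,\fu^+]$. Hence
$$
\dim G\xi=\dim L\xi+2\dim[\xi,\fu^+]\geq\delta+\dim\CO\geq\dim\CO_\iota .
$$
As $\xi\in\ol{\CO_\iota}$, both inequalities are equalities and $\xi\in\CO_\iota$. Finally, $\ol{\CO_\iota}\cap\CS$ has dimension $\dim\CO_\iota-\dim\CO=\delta$, so one of its components lies in $\fl$.
\end{proof}

\subsection{Finite Places}
Now let $G=\Sp_{2n}$, and let $\lambda$ be the cocharacter attached to an isotropic part $i$. Let $v$ be a finite place with uniformizer $\varpi$. In this subsection algebraic groups stand for their $F_v$-points, and induction and Jacquet modules are normalized. For an irreducible representation $\rho$ of $\GL_i(F_v)$ with central character $\omega_\rho$, define the real number $\mu(\rho)$ by $|\omega_\rho|=|\cdot|^{\mu(\rho)}$.

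\begin{prop}\label{fin}
Let $R$ be a parabolic subgroup with Levi factor $M$, and let $\sigma$ be an irreducible representation of $M$. Let $\nu\in X^*(M)\otimes\mathbb R$ be dominant for $R$. Assume that $\pi_v$ is a quotient of $\CI=\Ind_R^G(\sigma\otimes|\nu|^{-1})$. Then the Jacquet module of $\Ind_R^G\sigma$ along $P^+$ has an irreducible subquotient $\rho\otimes\pi'$ with $\rho$ generic and $\mu(\rho)\leq-\kappa/2$.
\end{prop}

\begin{proof}
Write $\Pi=\pi_v\otimes\Pi^v$, and pull the functionals $\ell_k$ back to the $G(\BA)$-module $\CI\otimes\Pi^v$.

\smallskip
\emph{Step 1: the exponents at the two ends of the chain.}

Put $\tau=\lambda(\varpi)$. The functional $\ell^+$ factors through the Jacquet module of $\pi_v$ along $P^+$, which has finite length. So there is a polynomial $A$ such that $\ell^+\circ A(\tau)$ is a nonzero eigenvector for $\tau$. A change of variable in \eqref{exch} gives
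$$
\ell_k(\tau\varphi)=|\varpi|^{w_k}\int_\BA\ell_{k-1}(\tau\exp(ay)\varphi)\,da ,
$$
and there is a similar formula in the other direction. Hence the functionals
$$
\ell_k'=\ell_k\circ A(|\varpi|^{w_{k+1}+\cdots+w_s}\tau)
$$
again satisfy \eqref{exch}. They have the same equivariance under unipotent groups as the $\ell_k$. They are all nonzero eigenvectors for $\tau$, and the eigenvalue of $\ell'_k$ is $|\varpi|^{w_k}$ times that of $\ell'_{k-1}$. We write $\ell'^{\pm}$ and $\ell'$ for those obtained from $\ell^\pm$ and $\ell$.

Put $2\varrho=\tr(\ad(Z)|\fu^+)$. Write the absolute value of the eigenvalue of $\tau^{\pm1}$ on $\ell'^\pm$ as $|\varpi|^{\mu^\pm+\varrho}$. Thus $\mu^\pm$ is the exponent of $\lambda^{\pm1}$ in the normalized Jacquet module along $P^\pm$. By Lemma \ref{chain}(3) and \eqref{kappa}, we have $\sum_kw_k=2\varrho-\kappa$. Therefore
\begin{equation}\label{sum}
\mu^++\mu^-=-\kappa .
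\end{equation}

\smallskip
\emph{Step 2: the supports at the two ends meet.}

The elements of $\CI\otimes\Pi^v$ are sections of a sheaf on the compact space $R\bs G$. Let $\Xi^\pm$ be the smallest closed $P^\pm$-stable set that contains the support of $\ell'^\pm$. We show that $\Xi^+\cap\Xi^-\neq\emptyset$.

Choose a lattice $\Lambda=\bigoplus_j\Lambda_j$ in $\fg(F_v)$ with $\Lambda_j\subset\fg_j(F_v)$ and $[\Lambda,\Lambda]\subset\Lambda$. Let $\gamma\in L$ be the value at $\varpi$ of the cocharacter defined by $h$. For an integer $c$ and $m\gg|c|$, put
$$
K(m,c)=\gamma^{-m}\exp(\varpi^{m+c}\Lambda)\gamma^m=\exp\Bigl(\sum_j\varpi^{m(1-j)+c}\Lambda_j\Bigr).
$$
Only $\Lambda_2$ pairs with $f$. So the Campbell--Hausdorff formula gives a constant $c_0\geq0$ such that, for fixed $c,c'$ and all large $m$:
\begin{itemize}
\item $\psi_f$ is a character of $K(m,c)$ if $c\geq c_0$;
\item $K(m,c')$ normalizes $K(m,c)$ and fixes this character if moreover $c+c'\geq c_0$.
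\end{itemize}
We say that a vector has \emph{level $(m,c)$} if $K(m,c)$ acts on it by $\psi_f$.

Take $\varphi$ with $\ell'(\varphi)\neq0$, and take $c\geq c_0$ so large that $\exp(\varpi^c\Lambda)$ fixes $\varphi$. Every element of $K(m,c)$ is a product $u\exp(z)$, with $u\in\exp\fg_{\geq2}(F_v)$ and $z\in\sum_{j\leq1}\varpi^{m(1-j)+c}\Lambda_j$. The second factor fixes $\varphi$, and $\psi_f$ is trivial on it. Hence the projection of $\varphi$ to level $(m,c)$ has the same value under $\ell'$ as $\varphi$. We split this projection according to the $K(m,c)$-orbits on $R\bs G$. For every large $m$ we obtain a vector $\varphi_m$ of level $(m,c)$, supported on one $K(m,c)$-orbit, with $\ell'(\varphi_m)\neq0$.

We carry $\varphi_m$ along the chain. Suppose that $\phi$ has level $(m,c)$ and $\ell'_{k-1}(\phi)\neq0$. By \eqref{exch}, $\ell'_k(\exp(ax)\phi)\neq0$ for some $a\in\BA$. Let $a'\in F_v$ satisfy $a'y\in\varpi^{m(j-1)+c}\Lambda_{2-j}$. Then $\exp(a'y)$ fixes $\phi$, and so
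$$
\ell_k'(\exp(ax)\phi)=\ell_k'(\exp(ax)\exp(a'y)\phi)=\psi_v(a_va')\,\ell_k'(\exp(ax)\phi).
$$
Thus $\psi_v(a_va')=1$ for all such $a'$. This means that $\exp(a_vx)\in K(m,-c-c_1)$, for a constant $c_1\geq0$ independent of $m$. Consequently $\exp(ax)\phi$ has level $(m,c+c_0+c_1)$. The same argument applies in the other direction.

After at most $s$ steps we reach either end of the chain. Hence there is a constant $C$ such that, for all large $m$, the $K(m,-C)$-orbit containing the support of $\varphi_m$ meets both $\Xi^+$ and $\Xi^-$. These two sets are stable under $\gamma$. So some orbit of $\exp(\varpi^{m-C}\Lambda)$ meets both of them. Letting $m\to\infty$, we conclude by compactness that they intersect.

\smallskip
\emph{Step 3: removing the twist by $\nu$.}

Each $\Xi^\pm$ is a finite union of $P^\pm$-orbits. By Step 2, there are orbits $\Omega^\pm=R\bs Rg_\pm P^\pm$, open in $\Xi^\pm$, whose closures meet. By the Bruhat decomposition, we may assume that $g_\pm\lambda g_\pm^{-1}$ takes values in $M$. Put $\nu^\pm=\langle\nu,g_\pm\lambda g_\pm^{-1}\rangle$. We claim that
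\begin{equation}\label{bruhat}
\nu^+\leq\nu^- .
\end{equation}
By linearity, we may assume that $\nu$ is the highest weight of an algebraic representation, with highest weight vector $z$. The map $Rg\mapsto F_v\,g^{-1}z$ to projective space is continuous. It sends $\Omega^+$ to lines in the sum of the $\lambda$-weight spaces of weight at least $\nu^+$. It sends $\Omega^-$ to lines in the sum of those of weight at most $\nu^-$. Since the closures meet, \eqref{bruhat} follows.

As $\Omega^\pm$ is open in $\Xi^\pm$, it meets the support of $\ell'^\pm$. So, for a suitable vector in $\Pi^v$, the functional $\ell'^\pm$ induces a nonzero functional on the piece of the Jacquet module of $\CI$ along $P^\pm$ that belongs to $\Omega^\pm$. It has exponent $\mu^\pm$, and it is a Whittaker functional for $\GL_i$.

By the geometric lemma (\cite{BZ77}), this piece has a finite filtration whose quotients are parabolically induced to $L$ from the $g_\pm$-conjugates of $\sigma'\otimes|\nu|^{-1}$. Here $\sigma'$ runs over the irreducible subquotients of a Jacquet module of $\sigma$. One of these quotients has exponent $\mu^\pm$ and is generic for $\GL_i$. Now replace $\nu$ by $0$. The quotient remains generic for $\GL_i$, by Rodier's heredity theorem (\cite{Ro73}). It becomes a subquotient of the Jacquet module of $\Ind_R^G\sigma$ along $P^\pm$, with exponent $\mu^\pm\pm\nu^\pm$.

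By \eqref{sum} and \eqref{bruhat}, these two exponents add up to at most $-\kappa$. So one of them is at most $-\kappa/2$. Since the pair $(P^-,\lambda^{-1})$ is conjugate to $(P^+,\lambda)$, the proposition follows.
\end{proof}

\section{Isotropic Stabilizers and Local Components}

We can now state and prove the main result. It assumes neither that $\pi$ is cuspidal or unitary, nor that $\fn^m(\pi)$ has only one element.

\begin{thm}\label{main}
Let $\pi$ be an irreducible automorphic representation of $\Sp_{2n}(\BA)$, and let $\ul p\in\fn^m(\pi)$. Let $f$ be any element of type $\ul p$ that supports $\pi$, and let $i$ be a part of $\ul p$ that is isotropic for $f$. Then:
\begin{enumerate}
\item $\pi$ has a nonzero constant term along the parabolic subgroup with Levi factor $\GL_i\times\Sp_{2n-2i}$;
\item $\ul p\leq\ul q_v$ and $r_i(\ul p)=r_i(\ul q_v)$ at every archimedean place $v$;
\item $r_i(\ul p)\geq r_i(\ul q_v)$ at every finite place $v$.
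\end{enumerate}
Parts (1) and (2) also hold for the metaplectic double cover.
\end{thm}

Part (1) is due to \cite{GGS21}, and the inequality $\ul p\leq\ul q_v$ in Part (2) goes back to \cite{Ma87}. That inequality needs no isotropic part: it is Theorem \ref{arch} for trivial $\lambda$.

\begin{proof}
Let $\lambda$ be the cocharacter attached to $i$. Part (1) holds because $\ell^+\neq0$.

For Part (2), take $\xi$ as in Theorem \ref{arch}. It has type $\ul q_v$. Since $f\in\ol{L\xi}$, we have $\ul p\leq\ul q_v$, and the $\mathfrak{gl}_i$-component of $\xi$ is regular. Applying \eqref{cg} to $\xi$ and to $f$ gives $c_i(\ul q_v)=c_i(\ul p)$.

For Part (3), by Lemma \ref{part} it suffices to show that
\begin{equation}\label{key}
c_i(\ul p)+\epsilon_i\leq B_i(\ul b_v).
\end{equation}
If $\ul b_v$ has fewer than $i$ parts, the right side is $2n+1$ and this is clear. Otherwise, Proposition \ref{fin} and Lemma \ref{aubert} below give $\kappa\leq B_i(\ul b_v)-i$. By \eqref{cg}, this is \eqref{key}.
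\end{proof}

\begin{cor}\label{aniso}
Assume that $\pi$ is cuspidal, or that $\ul q_v=[2n]$ at one place $v$. Then every element that is maximal for $\pi$ has an $F$-anisotropic stabilizer.
\end{cor}

\begin{proof}
The cuspidal case follows from Part (1). In the other case, an isotropic part $i$ would occur at least twice, so that $r_i(\ul p)\leq2n-2i<r_i([2n])$. This contradicts Part (2) or Part (3).
\end{proof}

We turn to the local lemma that was used above.

\begin{lem}\label{aubert}
Let $v$ be finite. There are $R$, $\sigma$ and $\nu$ as in Proposition \ref{fin} with the following property. Suppose that $\ul b_v$ has at least $i$ parts. Let $\rho\otimes\pi'$ be an irreducible subquotient of the Jacquet module of $\Ind_R^G\sigma$ along $P^+$, with $\rho$ generic. Then $\mu(\rho)\geq-(B_i(\ul b_v)-i)/2$.
\end{lem}

\begin{proof}
We use the Langlands classification (see \cite[Chapter VII]{Re10}). It realizes $\hat\pi_v$ as the unique irreducible subrepresentation of $\Ind_R^G(\sigma_t\otimes|\nu|^{-1})$, with $\sigma_t$ tempered and $\nu$ strictly dominant. Moreover, $\sigma_t\otimes|\nu|^{-1}$ occurs once in the Jacquet module of $\hat\pi_v$ along $R$, and no other constituent has the same real central exponent.

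Aubert duality commutes with parabolic induction in the Grothendieck group, and it interchanges the Jacquet modules along opposite parabolic subgroups (\cite[Th\'eor\`eme 1.7]{Au95}). Put $\sigma=\hat\sigma_t$. Then $\sigma\otimes|\nu|^{-1}$ is a direct summand of the Jacquet module of $\pi_v$ along the opposite of $R$. By Bernstein's second adjointness, $\pi_v$ is a quotient of $\Ind_R^G(\sigma\otimes|\nu|^{-1})$.

The constituents of $\Ind_R^G\sigma_t$ are tempered, with a common parameter $\bigoplus_\alpha\rho_\alpha\boxtimes S_{n_\alpha}$. Here $S_m$ is the irreducible representation of $\SL_2(\BC)$ of dimension $m$, and we view $\rho_\alpha$ as a unitary supercuspidal representation of $\GL_{d_\alpha}(F_v)$. The partition $\ul b_v$ consists of the $n_\alpha$, each repeated $d_\alpha$ times.

We recall the construction of these representations by M{\oe}glin and Tadi\'c (\cite{MT02}; see \cite{X17} for its compatibility with \cite{Ar13}). Each of them is a subquotient of $\prod_k\delta(\Delta_k)\rtimes\pi_c$. Here $\pi_c$ is supercuspidal, and $\delta(\Delta_k)$ is the generalized Steinberg representation of a segment $\Delta_k=[\rho_k|\cdot|^{-y_k},\rho_k|\cdot|^{x_k}]$. Each segment is of one of two kinds:
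\begin{itemize}
\item it accounts for two summands of the parameter, $\rho_k\boxtimes S_{2x_k+1}$ and $\rho_k^\vee\boxtimes S_{2y_k+1}$;
\item it has $y_k<0$, and it accounts for one summand, $\rho_k\boxtimes S_{2x_k+1}$.
\end{itemize}
No index $\alpha$ is used twice. The second kind comes from the strongly positive discrete series.

By duality, every constituent of $\Ind_R^G\sigma$ is a subquotient of some $\prod_k\zeta(\Delta_k)\rtimes\pi_c$, where $\zeta(\Delta)$ is the Zelevinsky representation of the segment $\Delta$. We apply Tadi\'c's formula for its Jacquet modules (\cite{T95}). It shows that $\rho$ is a subquotient of $\prod_k\zeta(\Delta_k')\times\zeta(\Delta_k'')^\vee$, where $\Delta'_k$ is an initial piece and $\Delta''_k$ is a final piece of $\Delta_k$. Since $\rho$ is generic, all these pieces have length at most one.

Hence the supercuspidal support of $\rho$ is a sublist of the list of all $\rho_k|\cdot|^{-y_k}$ and $\rho_k^\vee|\cdot|^{-x_k}$. The members with a negative exponent contribute $-d_\alpha(n_\alpha-1)/2$ to $\mu(\rho)$, for distinct indices $\alpha$ with $\sum d_\alpha\leq i$. These contributions add up to at least $-(B_i(\ul b_v)-i)/2$. This proves the lemma, and with it Theorem \ref{main}.
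\end{proof}

\section{The Discrete Spectrum and Totally Imaginary Fields}

Let $\pi$ lie in the discrete spectrum of $\Sp_{2n}(\BA)$. By \cite{Ar13}, it has an Arthur parameter $\Psi=\boxplus_j(\tau_j,n_j)$, where $\tau_j$ is a unitary cuspidal representation of $\GL_{d_j}(\BA)$. Let $\ul b(\Psi)$ be the partition of $2n+1$ in which $n_j$ is repeated $d_j$ times, and put $\eta(\Psi)=\eta(\ul b(\Psi))$. Jiang and Liu (\cite{JL21}) proved that $\ul p\leq\eta(\Psi)$ for all $\ul p\in\fn^m(\pi)$. We show that every member of the packet attains this bound at each isotropic part.

\begin{thm}\label{disc}
Let $\pi$ be discrete with Arthur parameter $\Psi$, and let $\ul p\in\fn^m(\pi)$. Let $i$ be an odd part of $\ul p$, or an even part that is isotropic for some element of type $\ul p$ supporting $\pi$. Then
$$
r_i(\ul p)=r_i(\eta(\Psi)),\qquad m_i(\ul p)\leq m_i(\eta(\Psi)).
$$
\end{thm}

\begin{proof}
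Let $v$ be a finite place at which $\pi$ and the $\tau_j$ are unramified. The parameter $\Psi$ divides the Satake parameter of $\pi_v$ into segments. Their lengths form $\ul b(\Psi)$, and their centers are the Satake eigenvalues of the $\tau_{j,v}$. By \cite{JS81}, the real exponents of the centers lie in $(-\frac12,\frac12)$. Hence no two of these segments are linked.

The representation $\hat\pi_v$ has the same supercuspidal support as $\pi_v$. So its parameter divides the same multiset into segments, whose lengths form $\ul b_v$. By repeatedly replacing two linked segments with their union and intersection, we pass from this division to the unique unlinked one (\cite{Z80}). Each replacement raises the partition of lengths. Therefore $B_i(\ul b_v)\leq B_i(\ul b(\Psi))$.

Now \eqref{key} and Lemma \ref{part} give $r_i(\ul p)\geq r_i(\eta(\Psi))$. Since $\ul p\leq\eta(\Psi)$, equality holds, and the second assertion follows from \eqref{second}.
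\end{proof}

For odd $i$, the parity of $r_i(\ul p)$ is that of the number of even parts greater than $i$. Since $\eta(\Psi)$ is special, Theorem \ref{disc} implies that $\ul p$ is special. It also excludes many special partitions.

\begin{exmp}
Let $n=4$ and $\ul b(\Psi)=[5\,1^4]$, so that $\eta(\Psi)=[4\,2\,1^2]$. The smaller special partitions are $[3^21^2]$, $[2^4]$, $[2^21^4]$ and $[1^8]$. Among these, only $[2^4]$ can belong to $\fn^m(\pi)$. If it does, then every quaternary form that supports $\pi$ is anisotropic, even when $\pi$ is residual.
\end{exmp}

Over a totally imaginary field, anisotropic quadratic forms have dimension at most four. This turns Theorem \ref{main} into a lower bound for the whole partition.

\begin{thm}\label{imag}
Let $F$ be totally imaginary, let $\pi$ be an irreducible automorphic representation of $\Sp_{2n}(\BA)$, and let $\ul p\in\fn^m(\pi)$. Let $\ul q=\ul q_v$ for any place $v$, or let $\ul q=\eta(\Psi)$ if $\pi$ is discrete. Let $N$ be the largest part of $\ul q$.
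\begin{enumerate}
\item If $r_i(\ul p)<r_i(\ul q)$, then $m_i(\ul p)=0$ for odd $i$, and $m_i(\ul p)\leq4$ for even $i$.
\item For $0\leq i\leq N$ we have $r_i(\ul p)\geq r_i(\ul q)-i(N-i)$.
\item If every positive even integer less than $N$ occurs at least four times in $\ul q$, then $\ul p\geq\ul q$. If moreover $v$ is archimedean or $\ul q=\eta(\Psi)$, then $\fn^m(\pi)=\{\ul q\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorems \ref{main} and \ref{disc} and the Hasse--Minkowski theorem.

Put $D_i=r_i(\ul q)-r_i(\ul p)$, so that $D_0=0$ and $D_i\leq0$ for $i\geq N$. For a sequence $g$, write $\nabla g_i=2g_i-g_{i-1}-g_{i+1}$. By \eqref{second} and Part (1),
\begin{equation}\label{obst}
\nabla D_i\leq4(1-\epsilon_i)-m_i(\ul q)\qquad\text{whenever }D_i>0 .
\end{equation}
Let $g_0,\ldots,g_N$ be nonnegative numbers with $\nabla g_i\geq4(1-\epsilon_i)-m_i(\ul q)$ for $0<i<N$. We claim that $D_i\leq g_i$ for $0\leq i\leq N$. Otherwise $D-g$ has a positive maximum. At the first index $i$ where it is attained, we have $0<i<N$, $D_i>0$ and $\nabla(D-g)_i>0$. This contradicts \eqref{obst}.

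For Part (2), take $g_i=i(N-i)-\epsilon_i+\epsilon_Ni/N$. Then $g_0=g_N=0$ and $\nabla g_i=4(1-\epsilon_i)$, so $g$ is concave and nonnegative. As $D_i$ is an integer and $g_i<i(N-i)+1$, the bound follows.

For Part (3), take $g=0$. This gives $\ul p\geq\ul q$. In the two cases named we also know that $\ul p\leq\ul q$.
\end{proof}

For instance, let $\Psi=(\tau_1,n_1)\boxplus\cdots\boxplus(\tau_k,n_k)\boxplus(1,1)$. Assume that the $\tau_j$ are cuspidal representations of $\mathrm{PGL}_2(\BA)$, and that the $n_j$ are even with $n_j-n_{j+1}\geq4$. If $F$ is totally imaginary, then every discrete $\pi$ with parameter $\Psi$ has
$$
\fn^m(\pi)=\bigl\{[(2k)^{n_k}(2k-2)^{n_{k-1}-n_k}\cdots2^{n_1-n_2}]\bigr\}.
$$

\begin{rmk}
Isotropy cannot be dropped from Theorems \ref{main} and \ref{disc}, and Theorem \ref{imag}(1) fails over $\mathbb Q$. Indeed, a holomorphic Siegel cusp form of degree $n$ with a generic Arthur parameter has $\ul p=[2^n]$ and $\eta(\Psi)=[2n]$.

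We do not prove that the inequality in Theorem \ref{main}(3) is an equality at every finite place. The opposite inequality would follow from the local upper bound conjecture of \cite{CK24} and \cite{HLLS24}; see \cite{AC26} for progress on it. None of the results above depends on that conjecture.
\end{rmk}

\begin{thebibliography}{GGKPS22}

\bibitem[Ar13]{Ar13} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[AC26]{AC26} H. Atobe and D. Ciubotaru, \emph{Endoscopic transfer and the wavefront upper bound conjecture}, arXiv:2602.22504.

\bibitem[Au95]{Au95} A.-M. Aubert, \emph{Dualit\'e dans le groupe de Grothendieck de la cat\'egorie des repr\'esentations lisses de longueur finie d'un groupe r\'eductif $p$-adique}, Trans. Amer. Math. Soc. 347 (1995); erratum, 348 (1996).

\bibitem[BZ77]{BZ77} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

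\bibitem[CK24]{CK24} D. Ciubotaru and J.-L. Kim, \emph{The wavefront set: bounds for the Langlands parameter}, preprint, 2024.

\bibitem[CM93]{CM93} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[GG02]{GG02} W. L. Gan and V. Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. 2002, no. 5.

\bibitem[G06]{G06} D. Ginzburg, \emph{Certain conjectures relating unipotent orbits to automorphic representations}, Israel J. Math. 151 (2006).

\bibitem[GRS03]{GRS03} D. Ginzburg, S. Rallis and D. Soudry, \emph{On Fourier coefficients of automorphic forms of symplectic groups}, Manuscripta Math. 111 (2003).

\bibitem[GGS17]{GGS17} R. Gomez, D. Gourevitch and S. Sahi, \emph{Generalized and degenerate Whittaker models}, Compos. Math. 153 (2017).

\bibitem[GGS21]{GGS21} R. Gomez, D. Gourevitch and S. Sahi, \emph{Whittaker supports for representations of reductive groups}, Ann. Inst. Fourier 71 (2021).

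\bibitem[GGKPS22]{GGKPS22} D. Gourevitch, H. P. A. Gustafsson, A. Kleinschmidt, D. Persson and S. Sahi, \emph{A reduction principle for Fourier coefficients of automorphic forms}, Math. Z. 300 (2022); arXiv:1811.05966.

\bibitem[HLLS24]{HLLS24} A. Hazeltine, B. Liu, C.-H. Lo and F. Shahidi, \emph{On the upper bound of wavefront sets of representations of $p$-adic groups}, arXiv:2403.11976.

\bibitem[H81]{H81} R. Howe, \emph{Automorphic forms of low rank}, in: Noncommutative harmonic analysis and Lie groups, Lecture Notes in Math. 880, Springer, 1981.

\bibitem[JS81]{JS81} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. 103 (1981).

\bibitem[JL15]{JL15} D. Jiang and B. Liu, \emph{On special unipotent orbits and Fourier coefficients for automorphic forms on symplectic groups}, J. Number Theory 146 (2015).

\bibitem[JL21]{JL21} D. Jiang and B. Liu, \emph{On wave front sets of global Arthur packets of classical groups: upper bound}, J. Eur. Math. Soc.; arXiv:2107.14429.

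\bibitem[JLS16]{JLS16} D. Jiang, B. Liu and G. Savin, \emph{Raising nilpotent orbits in wave-front sets}, Represent. Theory 20 (2016).

\bibitem[Jo85]{Jo85} A. Joseph, \emph{On the associated variety of a primitive ideal}, J. Algebra 93 (1985).

\bibitem[KL00]{KL00} G. Krause and T. Lenagan, \emph{Growth of algebras and Gelfand--Kirillov dimension}, Grad. Stud. Math. 22, Amer. Math. Soc., 2000.

\bibitem[Li97]{Li97} J.-S. Li, \emph{Automorphic forms with degenerate Fourier coefficients}, Amer. J. Math. 119 (1997).

\bibitem[Ma87]{Ma87} H. Matumoto, \emph{Whittaker vectors and associated varieties}, Invent. Math. 89 (1987).

\bibitem[M96]{M96} C. M{\oe}glin, \emph{Front d'onde des repr\'esentations des groupes classiques $p$-adiques}, Amer. J. Math. 118 (1996).

\bibitem[MT02]{MT02} C. M{\oe}glin and M. Tadi\'c, \emph{Construction of discrete series for classical $p$-adic groups}, J. Amer. Math. Soc. 15 (2002).

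\bibitem[MW87]{MW87} C. M{\oe}glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. 196 (1987).

\bibitem[Re10]{Re10} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es 17, Soc. Math. France, 2010.

\bibitem[Ro73]{Ro73} F. Rodier, \emph{Whittaker models for admissible representations of reductive $p$-adic split groups}, Proc. Sympos. Pure Math. 26, Amer. Math. Soc., 1973.

\bibitem[T95]{T95} M. Tadi\'c, \emph{Structure arising from induction and Jacquet modules of representations of classical $p$-adic groups}, J. Algebra 177 (1995).

\bibitem[X17]{X17} B. Xu, \emph{On the cuspidal support of discrete series for $p$-adic quasisplit $Sp(N)$ and $SO(N)$}, Manuscripta Math. 154 (2017).

\bibitem[Z80]{Z80} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

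\end{thebibliography}

\end{document}
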